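# A short proof of the edge-isoperimetric theorem for integer lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barber and Erde proved that dilates of a zonotope asymptotically minimise the edge boundary in every Cayley graph on $\mathbb Z^d$. We give a short proof that uses one random translation and the classical Brunn–Minkowski inequality. The argument also sharpens the lower bound, enough to show that in the plane all large integer dilates of the zonotope are exactly optimal.

## 1. Introduction

Let $d\ge1$, and let $\mathcal U=\{u_1,\dots,u_k\}$ be a set of non-zero vectors that generates $\mathbb Z^d$ as a group. We do not assume that $\mathcal U$ is symmetric. For finite $S\subset\mathbb Z^d$ and $w\in\mathbb Z^d$, put
$$\partial_wS=|\{s\in S:s+w\notin S\}|,\qquad \partial S=\sum_{i=1}^k\partial_{u_i}S,\qquad \partial^*(n)=\min_{|S|=n}\partial S .$$
Thus $\partial S$ is the number of edges leaving $S$ in the directed Cayley graph of $\mathcal U$. For $t\in\mathbb R^k$ write $Ut=\sum_i t_iu_i$, and set
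$$Z=\{Ut:t\in[0,1]^k\},\qquad Z(r)=rZ\cap\mathbb Z^d,\qquad \kappa=d\operatorname{vol}(Z)^{1/d}.$$
The zonotope $Z$ is the convex hull of $\{0,u_1\}+\dots+\{0,u_k\}$. It has positive volume because the $u_i$ span $\mathbb R^d$.

**Theorem 1** (Barber–Erde [1]). *For every $\delta>0$ there is $n_0=n_0(\delta,\mathcal U)$ such that, for all $n\ge n_0$,*
$$(1-\delta)\kappa n^{1-1/d}\le\partial^*(n)\le\partial Z(r)\le(1+\delta)\kappa n^{1-1/d},$$
*where $r$ is the least positive integer with $|Z(r)|\ge n$.*

### Previous proofs

The continuous version of the problem is solved by the Brunn–Minkowski inequality, which led Tsukerman and Veomett [14] to predict the theorem. The difficulty, explained in [1, §2.2], is to pass from the lattice to the continuum without losing a constant factor. We know of three approaches.

* Barber and Erde reduce the lower bound to Ruzsa's vertex-isoperimetric theorem [12], which itself rests on Plünnecke's inequality and Brunn–Minkowski. The reduction uses three lemmas on the profile and on near-optimal sets, a long random sequence of sumset operations, Chernoff's inequality and a hierarchy of parameters. Their upper bound uses Ehrhart's theorem. Barber, Erde, Keevash and Roberts [2] reuse the reduction to prove stability, and ask for better error terms.
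* The rescaled edge boundary $\Gamma$-converges to an anisotropic perimeter whose Wulff shape is $Z$. See Del Nin and Petrache [8], who credit the convergence result to Gelli, and also [7]. This approach uses sets of finite perimeter, lower semicontinuity, compactness and Wulff's theorem.
* Mukherjee [11] recently proved a much more general theorem, for symmetric generating sets of groups of polynomial growth, with a power-saving error. The proof uses functions of bounded variation, duality, quantitative smoothing and a partition of the graph.

### What is new

The main contribution is the proof of the lower bound in Section 2. It works directly with an arbitrary finite set and uses none of the machinery above except Brunn–Minkowski. Section 3 proves the upper bound by a shortened form of the argument in [1]. These two sections are the whole proof of Theorem 1.

Section 4 gives two by-products that we believe are new: the bound $\partial^*(n)\ge\kappa n^{1-1/d}-O(n^{1-3/d})$, and a positive answer to the edge part of [1, Question 2] when $d=2$.

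Beyond basic measure theory, the proof of Theorem 1 uses only the following inequality [9, §4]. The appendix recalls its short classical proof.

**Brunn–Minkowski inequality.** *If $A,B,E\subset\mathbb R^d$ are non-empty bounded measurable sets with $A+B\subseteq E$, then*
$$\operatorname{vol}(E)^{1/d}\ge\operatorname{vol}(A)^{1/d}+\operatorname{vol}(B)^{1/d}.$$

Throughout, $Q=[0,1)^d$, so $\operatorname{vol}(S+Q)=|S|$ for finite $S\subset\mathbb Z^d$. Implied constants depend only on $\mathcal U$ unless a subscript says otherwise.

## 2. The lower bound

If $\mathcal U$ is the standard basis, then $\operatorname{vol}(S+Q+pZ)=|S|+p\,\partial S+O_S(p^2)$ as $p\to0$, and Brunn–Minkowski finishes the proof. For general $\mathcal U$ this identity fails. We recover a substitute by translating $S+Q$ by a random vector $Ut$.

Fix a finite set $S\subset\mathbb Z^d$ and a number $0<p<1$. For $t\in[0,1)^k$ let
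$$S_t=S+\sum_{i:\ t_i<p}\{0,u_i\},$$
where the empty sum is $\{0\}$. Choose $t$ uniformly at random from $[0,1)^k$, and define $f,g:\mathbb R^d\to[0,1]$ by
$$f(x)=\mathbb P(x\in S+Q+Ut),\qquad g(x)=\mathbb P(x\in S_t+Q+Ut).$$
Both functions are measurable and have bounded support, and $f$ does not depend on $p$.

**Step 1.** *We have $\int f=|S|$ and $\int g=|S|+p\,\partial S+O_S(p^2)$.*

By Fubini's theorem, $\int f=|S|$ and $\int g=\mathbb E|S_t|$. If no coordinate of $t$ is below $p$, then $S_t=S$. With probability $p(1-p)^{k-1}$ only the $i$th coordinate is below $p$, and then $|S_t|=|S|+\partial_{u_i}S$. Two or more coordinates are below $p$ with probability $O(p^2)$, and always $|S_t|\le 2^k|S|$.

**Step 2.** *We have $g(x+z)\ge f(x)$ for all $x\in\mathbb R^d$ and $z\in pZ$.*

Write $z=Ua$ with $a\in[0,p]^k$, and reduce $t+a$ modulo $1$:
$$t+a=t'+e,\qquad t'\in[0,1)^k,\quad e\in\{0,1\}^k.$$
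If $e_i=1$, then $t'_i=t_i+a_i-1<p$. Hence $S+Ue\subseteq S_{t'}$, and so
$$(S+Q+Ut)+z=S+Ue+Q+Ut'\subseteq S_{t'}+Q+Ut'.$$
Since $t'$ is also uniform on $[0,1)^k$, the claim follows.

**Step 3.** *There is $C=C(\mathcal U)$ such that $f=1$ on a set of volume at least $|S|-C\,\partial S$.*

Since $\partial_wS=\frac12|S\,\triangle\,(S+w)|$, we have $\partial_{-w}S=\partial_wS$ and $\partial_{v+w}S\le\partial_vS+\partial_wS$. Every $w\in\mathbb Z^d$ is a sum of some number $\ell(w)$ of vectors $\pm u_i$, so $\partial_wS\le\ell(w)\,\partial S$.

Fix a finite set $D\subset\mathbb Z^d$, independent of $S$, such that $D+Q$ contains both $Q-Z$ and $Q+Z$. With $C=\sum_{w\in D}\ell(w)$, we get
$$\sum_{w\in D}\partial_wS\le C\,\partial S.\tag{1}$$
So all but at most $C\,\partial S$ points $s\in S$ satisfy $s+D\subseteq S$. For each such point, $s+Q-Z\subseteq S+Q$, and hence $f=1$ on $s+Q$.

**Step 4.** *Apply Brunn–Minkowski to the level sets.*

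Suppose that $|S|>C\,\partial S$. For $0<\lambda<1$ let $F_\lambda=\{f>\lambda\}$ and $G_\lambda=\{g>\lambda\}$. Step 3 gives $\operatorname{vol}(F_\lambda)\ge|S|-C\,\partial S>0$, and Step 2 gives $F_\lambda+pZ\subseteq G_\lambda$. Therefore
$$\operatorname{vol}(G_\lambda)\ge\bigl(\operatorname{vol}(F_\lambda)^{1/d}+p\operatorname{vol}(Z)^{1/d}\bigr)^d\ge\operatorname{vol}(F_\lambda)+p\kappa\operatorname{vol}(F_\lambda)^{1-1/d}.$$
Integrating over $\lambda$ gives
$$\int g-\int f\ \ge\ p\kappa\int_0^1\operatorname{vol}(F_\lambda)^{1-1/d}\,d\lambda .$$
Divide by $p$ and let $p\to0$ with $S$ fixed. By Step 1,
$$\partial S\ \ge\ \kappa\int_0^1\operatorname{vol}(F_\lambda)^{1-1/d}\,d\lambda\ \ge\ \kappa\bigl(|S|-C\,\partial S\bigr)^{1-1/d}.\tag{2}$$

Now let $|S|=n$ be large. If $\partial S\ge\kappa n^{1-1/d}$, there is nothing to prove. Otherwise $C\,\partial S\le C\kappa n^{1-1/d}<n$, and (2) gives
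$$\partial S\ge(1-C\kappa n^{-1/d})\,\kappa n^{1-1/d}.$$
This proves the lower bound in Theorem 1. ∎

## 3. The upper bound

A *line in direction $u_i$* is a set $v+\mathbb Zu_i$ with $v\in\mathbb Z^d$. Call a finite set $S$ *gapless* if, for every $i$, its points on each such line are consecutive. For finite $S\subseteq T\subset\mathbb Z^d$ with $S$ gapless,
$$\partial_{u_i}S\le\partial_{u_i}T=|T+\{0,u_i\}|-|T|.\tag{3}$$
Indeed, each line in direction $u_i$ that meets $S$ contributes exactly $1$ to $\partial_{u_i}S$ and at least $1$ to $\partial_{u_i}T$.

Let $r$ be as in Theorem 1. The set $Z(r)$ is gapless by convexity. Its first $n$ points in lexicographic order also form a gapless set, because that order is monotone along every line. Hence (3) gives $\partial^*(n)\le\partial Z(r)$.

Starting from $Z(r)$, add the sets $\{0,u_1\},\dots,\{0,u_k\}$ in turn, and repeat for a total of $m$ rounds. By (3), each round adds at least $\partial Z(r)$ points. The final set lies in $rZ+mZ=(r+m)Z$, so
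$$m\,\partial Z(r)\le|Z(r+m)|-|Z(r)|.$$
Only $O(r^{d-1})$ unit lattice cubes meet the boundary of the polytope $rZ$, so $|Z(r)|=\operatorname{vol}(Z)r^d+O(r^{d-1})$. In particular, $r=(1+o(1))(n/\operatorname{vol}Z)^{1/d}$. Taking $m=\lceil\sqrt r\,\rceil$ gives
$$\partial Z(r)\le(1+o(1))\,d\operatorname{vol}(Z)\,r^{d-1}=(1+o(1))\,\kappa n^{1-1/d}.$$
This completes the proof of Theorem 1. ∎

## 4. Two by-products

Barber and Erde asked whether $Z(r)$ is exactly optimal for infinitely many integers $r$ [1, Question 2]. This was known for $d=1$ [6], and exact solutions were known for particular graphs on $\mathbb Z^2$, such as those in [5, 10, 13].

**Theorem 2.**

(a) *In every dimension, $\partial^*(n)\ge\kappa n^{1-1/d}-O(n^{1-3/d})$.*

(b) *If $d=2$, then $\partial Z(r)=\partial^*(|Z(r)|)$ for all sufficiently large integers $r$.*

*Proof.* (a) Let $|S|=n$ be large. We may assume $\partial S\le\kappa n^{1-1/d}$, so that (2) applies. The function $f$ vanishes outside $S+Q+Z\subseteq S+D+Q$. By (1), the latter set has volume at most $n+C\,\partial S$. Together with Step 3, this shows that
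$$\operatorname{vol}(F_\lambda)=n(1+y_\lambda),\qquad\text{where }|y_\lambda|\le C\kappa n^{-1/d}.$$
Moreover $\int_0^1y_\lambda\,d\lambda=0$, because $\int f=n$. Insert the expansion $(1+y)^{1-1/d}=1+(1-1/d)y+O(y^2)$ into the first inequality of (2). The linear term integrates to zero, leaving
$$\partial S\ge\kappa n^{1-1/d}\bigl(1-O(n^{-2/d})\bigr).$$

(b) We use two standard facts [3]. First, the area of $Z$ is $V=\sum_{i<j}|\det(u_i,u_j)|$. Second, by Pick's theorem, a convex lattice polygon of area $A$ with $B$ lattice points on its boundary contains $A+B/2+1$ lattice points.

Let $h_i$ be the greatest common divisor of the coordinates of $u_i$, and put $b=\sum_ih_i$. The boundary of $rZ$ consists of two translates of each segment $[0,ru_i]$, so it contains $2br$ lattice points. Hence
$$n:=|Z(r)|=Vr^2+br+1.$$

The map $x\mapsto\det(u_i,x)$ sends $\mathbb Z^2$ onto $h_i\mathbb Z$, and each of its fibres in $\mathbb Z^2$ is a union of $h_i$ lines in direction $u_i$. It sends $rZ$ onto an interval of length $L_i=r\sum_j|\det(u_i,u_j)|$. Thus at most $L_i+h_i$ lines in direction $u_i$ meet the gapless set $Z(r)$. Summing over $i$ gives
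$$\partial Z(r)\le2Vr+b=\sqrt{4Vn+b^2-4V}=\kappa\sqrt n+O(n^{-1/2}).\tag{4}$$
By (a), the non-negative integer $\partial Z(r)-\partial^*(n)$ is $O(n^{-1/2})$. It is therefore zero for large $r$. ∎

In the plane, the order of the error in (a) cannot be improved in general. For $\mathcal U=\{(1,0),(0,1),(1,1)\}$ we have $V=b=3$. Then (4) gives $\partial^*(n)\le\sqrt{12n-3}$ for infinitely many $n$, whereas $\kappa\sqrt n=\sqrt{12n}$.

## 5. Sources of the ideas

Thickening a lattice set by a fundamental domain before applying Brunn–Minkowski is standard; see [12]. So is applying Brunn–Minkowski to level sets; see [9]. The path estimate in Step 3 is also standard. A version of it appears in [11], as does the general strategy of smoothing a discrete set.

The density of $Ut$ is the *box spline* of $\mathcal U$ [4], whose derivative in direction $u_i$ is a finite difference with step $u_i$. That identity suggested our choice of translation. Step 2 replaces it with a randomised-rounding coupling.

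The line counting and telescoping in Section 3 come from [1, §3.2]. We have only removed the need for Ehrhart's theorem and for the monotonicity of $\partial^*$.

## Appendix: the Brunn–Minkowski inequality

For completeness, here is the proof of Hadwiger and Ohmann (see [9, §4]).

First let $A$ and $B$ each be a finite union of closed axis-parallel boxes with disjoint non-empty interiors. We induct on the total number of boxes. If both are single boxes, with side lengths $a_j$ and $b_j$, the claim follows from the AM–GM inequality:
$$\prod_j\Bigl(\frac{a_j}{a_j+b_j}\Bigr)^{1/d}+\prod_j\Bigl(\frac{b_j}{a_j+b_j}\Bigr)^{1/d}\le1.$$

Otherwise, say $A$ has at least two boxes. Some hyperplane $x_j=c$ separates the interiors of two of them. It cuts $A$ into parts $A^\pm$, each with fewer boxes than $A$, of volumes $\theta^\pm\operatorname{vol}(A)$, where $\theta^++\theta^-=1$. Cut $B$ by a parallel hyperplane into corresponding parts $B^\pm$ of volumes $\theta^\pm\operatorname{vol}(B)$. The sets $A^++B^+$ and $A^-+B^-$ lie on opposite sides of a hyperplane. By induction,
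$$\operatorname{vol}(A+B)\ge\sum_\pm\operatorname{vol}(A^\pm+B^\pm)\ge(\theta^++\theta^-)\bigl(\operatorname{vol}(A)^{1/d}+\operatorname{vol}(B)^{1/d}\bigr)^d.$$

Non-empty compact sets $A,B$ are decreasing intersections of such unions $A_m,B_m$, and then $A+B=\bigcap_m(A_m+B_m)$. This gives the compact case. The stated form follows by approximating $A$ and $B$ from inside by non-empty compact sets. ∎
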